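# Shortest Coordinated Motion of Two Discs Is NP-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two unit discs must move to given targets inside a polygon without colliding. Whether this is possible can be decided in quadratic time, but the complexity of minimizing the total length of the two paths has been open. We prove that this problem is NP-hard, even when two touching discs only have to exchange places in a star-shaped polygon. Minimizing the longer of the two paths is also NP-hard, and so is minimizing the total length for unlabeled discs. The reduction adapts a Subset Sum template from curve simplification. The zig-zag path of that template is replaced by the places where one disc waits while the other moves around it.

## 1 Introduction

Moving several robots past one another is one of the oldest algorithmic problems in robotics. Its most basic case has two discs in a polygonal workspace. Schwartz and Sharir [17] gave a polynomial-time algorithm that finds a collision-free motion if one exists, and Sharir and Sifrony [18] obtained running time $O(n^2)$ for a workspace with $n$ vertices.

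These algorithms give no guarantee on how far the robots travel. In the *min-sum* problem we ask for a motion of minimum total path length. Agarwal, Halperin, Sharir and Steiger [3] point out that for two simple robots neither a polynomial-time algorithm nor a hardness proof is known, either for the sum or for the maximum of the two lengths. The min-sum problem for two unit discs is the first problem in the collection of Abrahamsen and Halperin [1], under the name 2DiscsMinSum. They ask for an efficient algorithm or a proof of NP-hardness. We give the latter.

One difficulty is that two identical robots are hard to keep interacting. If gadgets are placed along a corridor, the leading robot can run ahead. We therefore put all gadgets in one small room, in which the discs turn around each other once.

### 1.1 Existing Work on Optimal Motion of Two Robots

Without obstacles the problem is understood. Kirkpatrick and Liu [13] characterize the min-sum motions of two discs, and Esteban et al. [9] do so for two squares. The proof in [13] uses Cauchy's perimeter formula, which Icking et al. [10] had applied to a moving segment. We use this formula in the same way.

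With obstacles, Agarwal et al. [3] give a fully polynomial approximation scheme for two unit squares. See [4, 6] for later approximation schemes for multiple robots. For two squares in a rectilinear workspace with $L_1$ lengths, Agarwal et al. [2] solve the min-sum problem exactly in $O(n^4\log n)$ time, and they show that minimizing the completion time is NP-hard. Other hardness results require an unbounded number of robots [19], a third dimension [8], a rotating rod [5], or a curvature constraint [15].

Our reduction follows the template that van de Kerkhof, Kostitsyna, Löffler, Mirzanezhad and Wenk [12] designed for global curve simplification. There, a path zig-zags through a sequence of *pinholes*, each *split gadget* offers two continuations, and the offset of the path records a partial sum that is tested at the end. That template builds on work of Kostitsyna et al. [14] on minimum-link paths. Related encodings appear in [7, 8].

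## 2 Problem Variants and Results

### 2.1 Motions and Cost Measures

Let $D$ be the closed unit disc centered at the origin, and let $W$ be a closed polygon with rational vertices. A *motion* is a pair of continuous curves $A,B:[0,1]\to\mathbb R^2$ such that, at all times, $A+D\subseteq W$, $B+D\subseteq W$ and $\|A-B\|\ge2$. As in [1], the discs may touch each other and the boundary.

The *min-sum* cost of a motion is the sum of the Euclidean lengths of $A$ and $B$. The *min-max* cost is the larger of the two lengths. In the *labeled* problem each disc has its own target. In the *unlabeled* problem the two targets may be assigned in either way. A *swap* is a motion with $A(0)=B(1)=(1,0)$ and $A(1)=B(0)=(-1,0)$.

### 2.2 New Results

Table 1 summarizes the state of the problem for two unit discs.

| Objective | No obstacles | Polygonal workspace |
|---|---|---|
| Feasibility | trivial | $O(n^2)$ [18] |
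| Min-sum, labeled | characterized [13] | **NP-hard (Thm 9)** |
| Min-sum, unlabeled | characterized [13] | **NP-hard (Thm 12)** |
| Min-max, labeled | posed in [1] | **NP-hard (Thm 11)** |

*Table 1: Known and new results. The new results hold in star-shaped polygons.*

Section 3 relates swaps to convex bodies. Section 4 encodes Subset Sum in a problem about two functions of one variable. Section 5 turns that problem into a polygon.

### 2.3 Discussion

Two parts of the template in [12] have to be replaced. First, our robots cannot be made to stop on a prescribed curve. Our split gadget is a neck slightly too narrow for both discs, and the binary choice is which disc passes it first. Second, the offset is not passed on rigidly, since the discs can change it by making detours. We compute the cheapest way to distribute these detours, and we arrange that its cost is smallest when the chosen numbers have the required sum.

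As in [12], the hardness is weak: the coordinates use polynomially many bits. We do not claim that the problems are in NP.

## 3 Swaps and Convex Bodies

For a compact convex set $K$, let $h_K(u)=\max_{x\in K}x\cdot u$ be its support function. The *width* of $K$ in a unit direction $u$ is $h_K(u)+h_K(-u)$. Write $u_\theta=(\cos\theta,\sin\theta)$. We use three classical facts (see, e.g., [16]).

- Every convex, positively homogeneous function on $\mathbb R^2$ is a support function.
- A closed curve is at least as long as the perimeter of its convex hull.
- Cauchy's formula holds: $\operatorname{per}K=\int_0^{2\pi}h_K(u_\theta)\,d\theta$.

**Lemma 1.** *Consider a swap of total length $\ell$, and let $K$ be the convex hull of its two paths.*

1. *$K$ has width at least $2$ in every direction, and $\operatorname{per}K\le\ell$.*
2. *If $0<\beta\le1$ and $\ell\le2\pi+\beta^{3/2}$, then $\operatorname{diam}K\le2+\beta$.*
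3. *Let $o$ be a point that is not in the interior of $W$ and is strictly higher than all points of $K$. Then $h_K(-u)\ge3-o\cdot u$ for some unit vector $u$ with positive second coordinate.*

*Proof.* (1) The vector $A-B$ moves from $(2,0)$ to $(-2,0)$ and always has length at least $2$. It is therefore parallel to any given direction at some time. The two paths together form a closed curve of length $\ell$.

(2) Suppose that the diameter exceeds $2+\beta$. At angle $\theta$ from a diameter, with $|\theta|\le\sqrt{2\beta/3}$, the width is at least $(2+\beta)\cos\theta\ge2+\beta-\frac32\theta^2$. In all other directions it is at least $2$. Cauchy's formula gives $\ell-2\pi\ge\frac43\beta\sqrt{2\beta/3}>\beta^{3/2}$, a contradiction.

(3) The determinant $\det(A-o,B-o)$ takes opposite values at times $0$ and $1$, so $A$, $B$ and $o$ are collinear at some time. The point $o$ is higher than both centers, so it is not between them. The nearer center is at distance at least $1$ from $o$. Hence the farther center $Z$ is at distance at least $3$. Take $u=(o-Z)/\|o-Z\|$. Then $h_K(-u)\ge-Z\cdot u\ge3-o\cdot u$. ∎

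**Lemma 2.** *Let $K$ be a convex body with $K+D\subseteq W$ and width at least $2$ in every direction. Suppose that $\theta\mapsto h_K(u_\theta)$ is piecewise $C^1$ and equals $1$ near $\theta=0$ and $\theta=\pi$. Then there is a swap whose paths have lengths $\int_0^\pi h_K(u_\theta)\,d\theta$ and $\int_0^\pi h_K(-u_\theta)\,d\theta$.*

*Proof.* Let $\theta$ run from $0$ to $\pi$. Keep $A$ at the extreme point of $K$ in direction $u_\theta$, and keep $B$ at the extreme point in direction $-u_\theta$. These points move continuously, except at finitely many angles where $K$ has an edge. At such an angle we pause $\theta$ and let the centers traverse the edges.

The centers always lie on opposite supporting lines of $K$, so they are at distance at least $2$. They trace the two boundary arcs between $(1,0)$ and $(-1,0)$. The lengths follow from Cauchy's formula applied to the two parts into which the horizontal axis cuts $K$. ∎

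## 4 NP-Hardness Template for Bands

### 4.1 Overview

A *band* on an interval $I$ is a pair of continuous functions $L\le U$ on $I$ such that
$$U(t)+t^2/2\quad\text{and}\quad t^2/2-L(t)\quad\text{are convex.}$$
Its *area* is $\int_I(U-L)$.

In Section 5, $t$ will parametrize directions close to the vertical. The functions $U$ and $L$ will describe the top and bottom of $K$, and the area will measure by how much the length of the swap exceeds $2\pi$. A stretch on which $U=L$ is a parabola with second derivative $\pm1$ models one disc waiting while the other moves around it.

We use three kinds of constraints. For a center $c$, put $\Pi_c(t)=\frac23+(t-c)^2$.

- A *ceiling* $(w,y)$ requires $U(w)\le y$.
- A *floor* $(w,y)$ requires $L(w)\ge y$.
- A *neck* at $c$ requires points $t^+,t^-\in I$ with $U(t^+)\le-\Pi_c(t^+)$ and $L(t^-)\ge\Pi_c(t^-)$.

A band that satisfies all constraints is *valid*. An arbitrary short swap will give us slightly less. For a tolerance $\zeta>0$, we call a band *nearly valid* if it violates no ceiling or floor by more than $\zeta$, and each neck $c$ has *witnesses* $t^+,t^-\in[c-8,c+8]$, on strictly opposite sides of $c$, with
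$$L(t^+)\le-\Pi_c(t^+)+\zeta,\qquad U(t^-)\ge\Pi_c(t^-)-\zeta.\tag{1}$$
Note that $U$ and $L$ have exchanged roles in (1).

### 4.2 Exact construction

We reduce from Subset Sum [11]. We are given positive integers $a_1,\dots,a_m$ and $M$, with $M\le R:=\sum_ia_i$. A *solution* is a vector $b\in\{0,1\}^m$ with $\sum_i b_ia_i=M$.

Throughout, $O(\cdot)$ hides only absolute constants. By multiplying all input numbers by a constant, we may assume that $R$ exceeds any fixed absolute constant. We use this fact and $m\le R$ without further comment. Set
$$\varepsilon=R^{-5},\quad\eta=\varepsilon^3,\quad\delta=\varepsilon^4,\quad\zeta=\varepsilon^6,\quad X=16m+32,\quad I=[-X,X].$$

With $O(\log R)$ bisection steps, find a rational $s_i\in[\frac23,1]$ such that
$$\bar a_i:=\frac{359s_i^3-111}{3}\quad\text{satisfies}\quad\Bigl|\bar a_i-\frac{a_i}R\Bigr|\le R^{-3}.$$
Then put
$$z_i=3+\frac2{1+s_i},\qquad y_i=1+\frac{(z_i-4)^2}2,\qquad f_i=\frac{\bar a_i}{4(1+s_i)},\qquad\Delta_0=128m-1+\frac{2M}R.$$
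We have $4\le z_i\le4.2$ and $0<f_i<1$.

**Pinhole gadgets.** For $j=0,\dots,2m$ we place a ceiling $(8j,\eta)$ and a floor $(8j,-\eta)$.

**Split gadgets.** Gadget $i$ occupies $[c_i-8,c_i+8]$, where $c_i=16i-8$. It consists of

- a neck at $c_i$,
- a floor $(c_i-6,\,2)$ and a ceiling $(c_i+6,\,-2)$,
- a ceiling $(c_i-z_i,\ y_i-\delta f_i)$ and a floor $(c_i+z_i,\ -y_i+\delta f_i)$.

**End constraints.** We place a ceiling $(0,0)$ and a floor $(16m,\delta\Delta_0)$.

### 4.3 Proof of the construction

For $b\in\{0,1\}^m$ define
$$\Delta(b)=\Delta_0+\sum_ib_i\bar a_i,\qquad N(b)=128m-1+3\sum_ib_i\bar a_i,\qquad\Phi(b)=\frac{\Delta(b)^{3/2}}{N(b)^{1/2}}.$$
We will show that the least possible area is essentially $\frac43\varepsilon^6\min_b\Phi(b)$. First we check that $\Phi$ recognizes solutions. Let $C=128m-1+3M/R$ and $\gamma=1/(24CR^2)$. Then $127\le C\le130m$ and $\gamma=\Omega(R^{-3})$.

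**Lemma 3.** *If $b$ is a solution, then $\Phi(b)\le C+\gamma$. Otherwise $\Phi(b)\ge C+4\gamma$. In both cases $\frac12\le\Delta(b)/N(b)\le2$.*

*Proof.* Let $\sigma=\sum_ib_i\bar a_i-M/R$. For a solution, $|\sigma|\le R^{-2}$. Otherwise $\frac1{2R}\le|\sigma|\le2$. We have $\Delta(b)=C+\sigma$ and $N(b)=C+3\sigma$, which gives the last claim. It also gives
$$\Phi(b)^2=C^2+\sigma^2\,\frac{3C+\sigma}{C+3\sigma}.$$
The fraction lies in $[2,4]$, so $2C\le\Phi(b)+C\le3C$. Hence $\frac{2\sigma^2}{3C}\le\Phi(b)-C\le\frac{2\sigma^2}C$, and both bounds follow. ∎

There are two intended *routes* through a split gadget. Relative to its center, they are the odd functions on $[-8,8]$ given by
$$g^0(t)=\begin{cases}2-\frac12(t+6)^2,&-8\le t\le-4,\\ -2+\frac12(t+2)^2,&-4\le t\le0,\end{cases}\qquad
g^1(t)=\begin{cases}2-\frac12(t+6)^2,&-8\le t\le-5,\\ 1+\frac12(t+4)^2,&-5\le t\le-3,\\ 2-\frac12(t+2)^2,&-3\le t\le0.\end{cases}$$
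Both are $C^1$, vanish at $0$ and $\pm8$, and have slope $2$ at $\pm8$.

For a vector $b$, define $g_b$ on $[0,16m]$ by $g_b(c_i+t)=g^{b_i}(t)$. This $C^1$ function consists of parabolas on *pieces* $J_k=[\varphi_{k-1},\varphi_k]$, with *joints* $0=\varphi_0<\dots<\varphi_n=16m$. The number $n\le6m$ is even, and each piece has length between $2$ and $4$. On $J_k$ we have $g_b''=-1$ if $k$ is odd and $g_b''=1$ if $k$ is even.

We give each joint $\varphi_k$ a *weight* $\tau_k\in[1,7]$. We give each piece $J_k$ a *contact* $w_k\in J_k$ and a *shift* $d_k\ge0$. The table lists these for the left half of gadget $i$, relative to $c_i$. The right half is the mirror image, with the same weights and shifts.

| Route | Joints | Weights | Contacts | Shifts |
|---|---|---|---|---|
| $b_i=0$ | $-8,\ -4,\ 0$ | $1,\ 1,\ 5$ | $-6,\ -\frac23$ | $0,\ 0$ |
| $b_i=1$ | $-8,\ -5,\ -3,\ 0$ | $1,\ 2,\ 2s_i,\ 7s_i$ | $-6,\ -z_i,\ -\frac23$ | $0,\ f_i,\ 0$ |

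The two pieces that meet at a center $c_i$ are *neck pieces*. Every other piece $J_k$ has a constraint at its contact. This is the floor $(w_k,\,g_b(w_k)+\delta d_k)$ if $k$ is odd, and the ceiling $(w_k,\,g_b(w_k)-\delta d_k)$ if $k$ is even.

**Lemma 4.** *For every $b$,*
$$\sum_{k=1}^n(\tau_{k-1}+\tau_k)d_k=\Delta(b)-\Delta_0,\qquad\sum_{k=1}^{n-1}\tau_k^3=N(b).\tag{2}$$
*Moreover, let $e_1,\dots,e_n$ be affine functions and put $v_k=e_k(\varphi_k)+e_{k+1}(\varphi_k)$. Then for $1\le j\le n$,*
$$\sum_{k=1}^j(\tau_{k-1}+\tau_k)\,e_k(w_k)=e_1(0)+\sum_{k=1}^{j-1}\tau_kv_k+\tau_je_j(\varphi_j).\tag{3}$$

*Proof.* Gadget $i$ contributes $2(2+2s_i)f_ib_i=b_i\bar a_i$ to the first sum in (2). Its interior joints contribute $127$ to the second sum if $b_i=0$, and $16+359s_i^3=127+3\bar a_i$ if $b_i=1$. The $m-1$ joints between gadgets contribute $1$ each.

By the table, each contact is the weighted mean of the two ends of its piece. So every affine function $e$ satisfies
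$$(\tau_{k-1}+\tau_k)\,e(w_k)=\tau_{k-1}e(\varphi_{k-1})+\tau_ke(\varphi_k).\tag{4}$$
Summing (4) with $e=e_k$ and using $\tau_0=1$ gives (3). ∎

**Lemma 5.** *For every $b$ there is a valid, piecewise polynomial band on $\mathbb R$ that vanishes outside $[-16,16m+16]$ and has area at most $\frac43\varepsilon^6\Phi(b)+O(\varepsilon^7)$.*

*Proof.* Let $\mu=\Delta(b)/N(b)$ and $v_k=\delta\mu\tau_k^2$. Define affine functions $e_1,\dots,e_n$ successively by
$$e_1(0)=0,\qquad e_k(w_k)=\delta d_k,\qquad e_{k+1}(\varphi_k)=v_k-e_k(\varphi_k).$$
By (3), $e_j(\varphi_j)=O(m\delta)$ for all $j$. Hence each $e_k$ has slope $O(m\delta)$ and values $O(m\delta)$ on $J_k$. At the end of gadget $i$, the offset given by (3) is an affine function of the partial sum $\sum_{j\le i}b_j\bar a_j$. At the last joint, (2) and (3) give
$$e_n(16m)=\delta\bigl(\Delta(b)-\Delta_0\bigr)-\delta\mu N(b)=-\delta\Delta_0.\tag{5}$$

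*The band.* Take the quadratic polynomial that agrees with $g_b$ on $J_k$. Add $e_k$ to it if $k$ is odd, subtract $e_k$ if $k$ is even, and call the result $P_k$.

At an interior joint $\varphi_k$, let $P$ be the concave one and $Q$ the convex one of $P_k,P_{k+1}$. Since $g_b$ is $C^1$,
$$(P-Q)(\varphi_k+x)=v_k+\kappa_kx-x^2,\qquad\text{where }\kappa_k=O(m\delta).$$
Thus $P\ge Q$ exactly on an interval of length $O(\varepsilon^2)$ around $\varphi_k$, which we call a *lens*. On the lens put $U=P$ and $L=Q$. On the part of $J_k$ outside all lenses put $U=L=P_k$.

Near a point where $U$ changes its formula, it equals $\max(P,Q)$. Near a point where $L$ changes its formula, it equals $\min(P,Q)$. Since $|P''|=|Q''|=1$, we have defined a band on $[0,16m]$. Both $U$ and $L$ are within $O(m\delta)$ of $g_b$.

At each end of $[0,16m]$ we have $U=L$, with value $O(m\delta)$ and slope $2+O(m\delta)$. Continue both functions over an interval of length $16$ by the cubic that matches this value and slope and ends with value and slope $0$. A cubic that starts with value $y$ and slope $y'$ has second derivative at most $(6|y|+64|y'|)/256$ in absolute value, which is less than $1$ here. Beyond these intervals put $U=L=0$. The result is a band on $\mathbb R$.

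*Validity.* The pinholes are satisfied because $O(m\delta)\le\eta$. The end constraints hold by $e_1(0)=0$ and (5).

No contact lies in a lens, so the floors and ceilings at contacts hold with equality. If $b_i=0$, the constraints at $c_i\pm z_i$ hold with slack, because $g^0(-z_i)\le0.38$ and $y_i\ge1$.

At the two contacts $c_i\pm\frac23$ we have $U=L=g_b$. The two values are $\frac{10}9$ and $-\frac{10}9$ in some order, and $\Pi_{c_i}=\frac{10}9$ at both points. So the necks are satisfied.

*Area.* The lens at $\varphi_k$ has area $\frac43(v_k+\kappa_k^2/4)^{3/2}=\frac43v_k^{3/2}(1+O(m^2\delta))$. By (2), $\sum_kv_k^{3/2}=\varepsilon^6\mu^{3/2}N(b)=\varepsilon^6\Phi(b)$. The total error is $O(m^3\varepsilon^{10})=O(\varepsilon^7)$. ∎

**Lemma 6.** *If a nearly valid band on $I$ has area at most $\varepsilon^5$, then its area is at least $\frac43\varepsilon^6\Phi(b)-O(\varepsilon^7)$ for some $b\in\{0,1\}^m$.*

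*Proof.* Let $V=U-L\ge0$. Since $V(t)+t^2$ is convex, $V(t+x)+V(t-x)\ge2V(t)-2x^2$. For $t\in[0,16m]$ and $0<r\le1$, integration gives
$$\int_{t-r}^{t+r}V\ \ge\ 2rV(t)-\tfrac23r^3.\tag{6}$$
Taking $r=\sqrt\eta$ and using $\varepsilon^5\le\eta^{3/2}$, we get $V\le\eta$ on $[0,16m]$. At the pinholes we have $|U|,|L|\le2\eta$.

*Choosing $b$.* Consider gadget $i$ and let $q=|t^--c_i|\le8$. By convexity of $U+t^2/2$ between the two pinholes that enclose $t^-$, we have $U(t^-)\le2\eta+q(8-q)/2$. Together with (1) this gives
$$\tfrac32q^2-4q+\tfrac23\le3\eta.$$
The left side equals $\frac1{24}$ at $q=\frac16$ and at $q=\frac52$. Hence $\frac16<q<\frac52$. The same argument applied to $-L$ gives the same bounds for $|t^+-c_i|$.

Set $b_i=0$ if $t^+<c_i$, and $b_i=1$ otherwise. The witnesses are on opposite sides of $c_i$. So in both cases $t^+$ lies in the even neck piece of $g_b$ at $c_i$, and $t^-$ lies in the odd one.

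*Deviations from $g_b$.* On $J_k$, define the *deviation* to be $U-g_b$ if $k$ is odd and $g_b-L$ if $k$ is even. It is convex. Let $e_k$ be the affine function that agrees with it at both ends of $J_k$. Then $e_k$ is at least the deviation on $J_k$, and
$$v_k:=e_k(\varphi_k)+e_{k+1}(\varphi_k)=V(\varphi_k)\le\eta.$$
We claim that for every $k$,
$$e_k(w_k)\ge\delta d_k-O(\varepsilon^6).\tag{7}$$
If $J_k$ is not a neck piece, this follows from $L\le U$ and the floor or ceiling at $w_k$.

Now let $J_k$ be a neck piece. Let $t$ be its witness, at distance $q$ from the center $c_i$. Then $g_b(t)=\pm(2q-q^2/2)$, with the plus sign for odd $k$. So (1) gives
$$e_k(t)\ \ge\ \tfrac23+q^2-\bigl(2q-\tfrac12q^2\bigr)-\zeta\ =\ \tfrac32\bigl(q-\tfrac23\bigr)^2-\zeta.\tag{8}$$

To move this bound to the contact, we bound the slope of $e_k$. Walk through the half of the gadget that contains $J_k$, from its outer end toward $c_i$. At the outer end, which is a pinhole, the deviation is at most $2\eta$.

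Suppose the deviation of a non-neck piece is at most $O(\eta)$ at its outer end. By (4) and (7) for that piece, it is at least $-O(\eta)$ at the inner end. Since $V\le\eta$, the deviation of the next piece is then at most $O(\eta)$ at its outer end. After at most two such steps, we find that $e_k$ is at most $O(\eta)$ at the outer end of $J_k$.

We also know that $|e_k(c_i)|\le2\eta$, and that $e_k(t)\ge-\zeta$ with $q>\frac16$. These three bounds show that the slope of $e_k$ is $O(\eta)$ in absolute value. As $|t-w_k|=|q-\frac23|$, inequality (8) yields
$$e_k(w_k)\ \ge\ \tfrac32\bigl(q-\tfrac23\bigr)^2-O(\eta)\bigl|q-\tfrac23\bigr|-\zeta\ \ge\ -O(\eta^2)-\zeta.$$
This proves (7), since $d_k=0$ and $\eta^2=\zeta=\varepsilon^6$.

*Summing up.* The end constraints give $e_1(0)\le\zeta$ and $e_n(16m)\le-\delta\Delta_0+\zeta$. Combining these with (2), (3) and (7), we obtain
$$\sum_{k=1}^{n-1}\tau_kv_k\ \ge\ \delta\Delta(b)-O(m\varepsilon^6).$$
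Let $\mu=\Delta(b)/N(b)$. Apply (6) at each interior joint $\varphi_k$ with $r=\varepsilon^2\sqrt\mu\,\tau_k$. The intervals are disjoint, so the area is at least
$$2\varepsilon^2\sqrt\mu\,\bigl(\delta\Delta(b)-O(m\varepsilon^6)\bigr)-\tfrac23\varepsilon^6\mu^{3/2}N(b)=\tfrac43\varepsilon^6\Phi(b)-O(m\varepsilon^8).$$
Finally, $m\varepsilon^8\le\varepsilon^7$. ∎

## 5 NP-Hardness of Optimal Motion for Two Discs

### 5.1 The polygon

Let $\alpha=\varepsilon^4$, and define
$$\omega(t)=(\alpha t,1),\qquad\nu(t)=\|\omega(t)\|,\qquad p(t)=1+\tfrac12\alpha^2t^2.$$
Then $0\le p(t)-\nu(t)\le\alpha^4t^4/8$. We will also use $\alpha^2X^5=O(\varepsilon^7)$.

For the neck at $c_i$, define the *tip*
$$o_i=\bigl(2\alpha c_i,\ 2-\alpha^2(c_i^2+\tfrac23)\bigr).$$
Expanding the product shows that for all $t$,
$$o_i\cdot\omega(t)=2p(t)-\alpha^2\Pi_{c_i}(t).\tag{9}$$

Let $\Gamma=\{x:x_2\ge2|x_1|\}$. We obtain $W$ from the strip $|x_1|\le3$ as follows.

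- For each ceiling $(w,y)$, intersect with the half-plane $x\cdot\omega(w)\le2p(w)+\alpha^2y$.
- For each floor $(w,y)$, intersect with the half-plane $-x\cdot\omega(w)\le2p(w)-\alpha^2y$.
- For each $i$, remove the interiors of the two cones $o_i+\Gamma$ and $-(o_i+\Gamma)$.

The set $W$ is the region between the graphs of a positive and a negative piecewise linear function on $[-3,3]$. It is therefore a simple polygon, and it lies in $[-3,3]^2$. Since $o_i\in\Gamma$, each removed cone is closed under scaling by factors at least $1$. Hence $W$ is star-shaped about the origin. Its edges lie on $O(m)$ lines whose rational coefficients have $O(\log R)$ bits, so it can be computed in polynomial time.

The angle of $\omega(t)$ changes at rate $\alpha/\nu(t)^2$. So for any convex body $K$,
$$\int_0^\pi\bigl(h_K(\pm u_\theta)-1\bigr)\,d\theta=\alpha\int_{\mathbb R}\frac{h_K(\pm\omega(t))-\nu(t)}{\nu(t)^3}\,dt.\tag{10}$$

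### 5.2 NP-hardness of the min-sum problem

**Lemma 7.** *Suppose that a valid, piecewise polynomial band on $\mathbb R$ vanishes outside $[-X+1,X-1]$ and has area $T$. Then $W$ admits a swap of total length at most $2\pi+\alpha^3(T+O(\varepsilon^7))$. The difference of the two path lengths is $\alpha^3\int(U+L)\nu^{-3}$.*

*Proof.* Let $\tilde p$ equal $p$ on $I$ and continue along the tangent lines outside $I$. Put $H=\max(\nu,\tilde p)$. This function is convex and equals $p$ on $I$.

For $|t|\ge2X$ we have $H=\nu$. Indeed, with $\rho=\alpha X$ and $\chi=\alpha|t|\ge2\rho$,
$$\nu^2-\tilde p^2=(\chi-\rho)^2-\rho^2(\chi-\rho/2)^2\ge0.$$
For $|t|\le2X$ we have $0\le H-\nu\le p-\nu\le2\alpha^4X^4$.

Define a positively homogeneous function $h$ on $\mathbb R^2$ by $h(\pm1,0)=1$ and
$$h(\omega(t))=H(t)+\alpha^2U(t),\qquad h(-\omega(t))=H(t)-\alpha^2L(t).$$
Both right-hand sides are convex in $t$. On $I$ this is the definition of a band, and for $|t|>X-1$ they equal $H$. So $h$ is convex on the open upper and lower half-planes. In a cone around the horizontal axis it is the Euclidean norm. Hence $h$ is convex on every line that misses the origin, and by continuity it is convex on $\mathbb R^2$.

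Thus $h=h_K$ for a convex body $K$. Since $h(\omega)+h(-\omega)\ge2H\ge2\nu$, the body has width at least $2$ in every direction.

We check that $K+D\subseteq W$. This set lies in the strip $|x_1|\le2$. For $t\in I$,
$$h_{K+D}(\omega(t))\le2p(t)+\alpha^2U(t),\qquad h_{K+D}(-\omega(t))\le2p(t)-\alpha^2L(t).$$
So $K+D$ lies in the half-planes of all ceilings and floors. For the point $t^+$ of neck $i$, (9) gives $h_{K+D}(\omega(t^+))\le o_i\cdot\omega(t^+)$. Since $|\alpha t^+|<2$, every interior point $x$ of $o_i+\Gamma$ has $x\cdot\omega(t^+)>o_i\cdot\omega(t^+)$. So $K+D$ avoids the interior of that cone. The point $t^-$ handles the opposite cone in the same way.

Lemma 2 now gives a swap. By (10), its total length exceeds $2\pi$ by
$$\alpha\int_{\mathbb R}\frac{2(H-\nu)+\alpha^2(U-L)}{\nu^3}\,dt\ \le\ \alpha^3\bigl(T+16\alpha^2X^5\bigr).$$
The difference of the two lengths also follows from (10). ∎

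**Lemma 8.** *If $W$ admits a swap of total length at most $2\pi+\alpha^3T$, where $T\le\frac18$, then there is a nearly valid band on $I$ with area at most $T+O(\varepsilon^7)$.*

*Proof.* Let $K$ be the convex hull of the two paths. Define $U_0$ and $L_0$ on $\mathbb R$ by
$$h_K(\omega(t))=p(t)+\alpha^2U_0(t),\qquad h_K(-\omega(t))=p(t)-\alpha^2L_0(t).$$
Since $h_K$ is convex, so are $U_0+t^2/2$ and $t^2/2-L_0$.

Let $\xi=\alpha^2X^4/8$. Then $3\xi\le\zeta$, and $0\le p-\nu\le\alpha^2\xi$ on $I$. By Lemma 1(1), the function
$$E=h_K(\omega)+h_K(-\omega)-2\nu=\alpha^2(U_0-L_0)+2(p-\nu)$$
is nonnegative. Hence $U=U_0+\xi$ and $L=L_0-\xi$ form a band on $I$.

By Lemma 1(1) and (10), $\int_{\mathbb R}E\nu^{-3}\le\alpha^2T$. The area of the band is therefore at most $\nu(X)^3T+4X\xi=T+O(\varepsilon^7)$.

*Ceilings and floors.* Both discs stay in the half-plane of each ceiling $(w,y)$. So $h_K(\omega(w))+\nu(w)\le2p(w)+\alpha^2y$, which gives $U(w)\le y+2\xi$. Floors are symmetric. In particular, $|U_0|,|L_0|\le2\eta$ at every pinhole.

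*Necks.* Fix $i$ and write $c=c_i$ and $o=o_i$. The pinhole at $0$ confines $K$ to the strip $|x_2|\le1+2\alpha^2\eta$, so $o$ is higher than $K$. By Lemma 1(3), there is $t^+\in\mathbb R$ with
$$h_K(-\omega(t^+))\ge3\nu(t^+)-o\cdot\omega(t^+).\tag{11}$$

We first locate $t^+$. By Lemma 1(2), every width of $K$ is at most $2+\alpha^2/4$. Also $\|o/2\|^2=1-\frac23\alpha^2+O(\alpha^4X^4)$, so $\|o/2\|\le1-\alpha^2/4$. Together with (11), these bounds give
$$h_K(\omega(t^+))\ \le\ o\cdot\omega(t^+)-(1-\alpha^2/4)\,\nu(t^+)\ \le\ \tfrac12\,o\cdot\omega(t^+).$$
By (9), this says that the convex function $F(t)=U_0(t)+\frac12(t-c)^2$ satisfies $F(t^+)\le-\frac13$. The pinholes give $F(c)\le2\eta$ and $F(c\pm8)\ge31$. Convexity forces $|t^+-c|<8$.

In particular $t^+\in I$, and now (9) and (11) give $L_0(t^+)\le-\Pi_c(t^+)+3\xi$. Reflecting the argument in the origin and using the tip $-o$, we obtain $t^-$ with $|t^--c|<8$ and $U_0(t^-)\ge\Pi_c(t^-)-3\xi$. So (1) holds.

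It remains to show that the witnesses are on opposite sides of $c$. On the closed segment between $c$ and $t^+$ we have $F\le2\eta$, whereas $F(t^-)\ge\frac23-3\xi$. So $t^-$ is not on this segment. By symmetry, $t^+$ is not on the closed segment between $c$ and $t^-$. Hence $c$ lies strictly between them. ∎

**Theorem 9.** *The min-sum problem for two unit discs is NP-hard. More precisely, given a star-shaped polygon $W\subseteq[-3,3]^2$ that admits a swap, and a rational number $\ell$, it is NP-hard to decide whether $W$ admits a swap of total length at most $\ell$.*

*Proof.* Construct $W$ as above. It admits a swap by Lemmas 5 and 7. Put
$$\ell_1=2\pi+\tfrac43\alpha^3\varepsilon^6(C+2\gamma),\qquad\ell_2=2\pi+\tfrac43\alpha^3\varepsilon^6(C+3\gamma).$$
Since $\varepsilon=R^{-5}$ and $\gamma=\Omega(R^{-3})$, every $O(\varepsilon)$ term below is less than $\gamma$.

Suppose the Subset Sum instance has a solution. Lemmas 3, 5 and 7 give a swap of total length at most $2\pi+\frac43\alpha^3\varepsilon^6(C+\gamma+O(\varepsilon))\le\ell_1$.

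Conversely, suppose there is a swap of total length at most $\ell_2$. Lemma 8 gives a nearly valid band of area at most $\frac43\varepsilon^6(C+3\gamma)+O(\varepsilon^7)\le\varepsilon^5$. By Lemma 6, some $b$ has $\Phi(b)\le C+3\gamma+O(\varepsilon)<C+4\gamma$. By Lemma 3, this $b$ is a solution.

Finally, $\ell_2-\ell_1=\Omega(R^{-93})$. So a rational $\ell\in[\ell_1,\ell_2]$ can be computed from $O(\log R)$ digits of $\pi$. ∎

Because of the gap between $\ell_1$ and $\ell_2$, the hardness does not depend on comparing irrational lengths exactly.

**Corollary 10.** *Unless $\mathrm P=\mathrm{NP}$, the min-sum cost for two unit discs cannot be approximated within additive error $2^{-k}$ in time polynomial in $k$ and the input size.*

### 5.3 Extending the construction

The same polygon works for two further variants.

**Theorem 11.** *The min-max problem for two unit discs in a star-shaped polygon is NP-hard.*

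*Proof.* We use the threshold $\ell/2$. If Subset Sum has no solution, then every swap has total length greater than $\ell$, so one of its paths is longer than $\ell/2$.

If $b$ is a solution, we modify the band of Lemma 5 so that the two paths have equal length. The routes are odd functions, so $g_b$ has integral $0$. The integrals of the two cubic ends cancel up to $O(m\delta)$. Since $U$ and $L$ are within $O(m\delta)$ of $g_b$ on $[0,16m]$,
$$\int(U+L)\nu^{-3}=O(m^2\delta+\alpha^2X^3)=O(\varepsilon).$$
On $[-19,-17]$, where the band vanishes, add $\lambda\,(1-(t+18)^2)^2$ to both $U$ and $L$. Some $\lambda=O(\varepsilon)$ makes the integral zero. The result is still a valid band, with the same area. Lemma 7 gives a swap whose two paths have the same length, at most $\ell_1/2$. ∎

**Theorem 12.** *The min-sum problem for two unlabeled unit discs in a star-shaped polygon is NP-hard.*

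*Proof.* Let $\theta_0=\arccos\frac35$. Take the start positions $\pm(\frac35,\frac45)$ and the targets $\pm(-\frac35,\frac45)$. Choose a rational threshold in $[\ell_1-4\theta_0,\ \ell_2-4\theta_0]$. It is less than $3$.

Every swap produced by Lemma 7 begins and ends by rotating the two centers along the unit circle through the angle $\theta_0$. These two rotations are therefore possible in $W$, and together they have total length $4\theta_0$. If Subset Sum has a solution, removing them from the corresponding swap leaves a motion within the threshold.

Conversely, consider a motion within the threshold. It must take $(\frac35,\frac45)$ to $(-\frac35,\frac45)$, because the other assignment moves each disc by at least $\frac85$. Adding the two rotations gives a swap of total length at most $\ell_2$. So Subset Sum has a solution. ∎

## 6 Conclusion

We have shown that computing a shortest coordinated motion of two unit discs is NP-hard, which answers Problem 2DiscsMinSum of [1]. The min-max and unlabeled variants are NP-hard as well.

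Our construction relies on two discs being able to touch in many different directions. It does not apply to two axis-parallel squares, and we leave their Euclidean min-sum problem open. It would also be interesting to know whether the problem for two discs is easier in convex polygons, where our necks cannot be built.
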